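\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclarePairedDelimiter\scpr{\langle}{\rangle}

\title{Packing and covering densities and rounded hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest packing density that a centrally symmetric convex disk of prescribed lattice covering density can have. It is attained by the intersection of a regular hexagon with a concentric circular disk, and we describe all other extremal disks. This settles one side of a problem of G.~Fejes T\'oth and W.~Kuperberg, and it gives the optimal constants in inequalities of Ismailescu, Ismailescu--Kim and Han--Ismailescu. In the opposite direction, we show that the harmonic mean of the two densities is at least $1$, with equality only for tiles. This answers a question of Han and Ismailescu.
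\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{convex disk} is a compact convex set $K\subset\R^2$ with non-empty interior; its area is denoted by $|K|$. All convex disks called \emph{symmetric} below satisfy $K=-K$. The \emph{packing density} $\delta(K)$ is the largest density of a packing of the plane with congruent copies of $K$, and the \emph{lattice covering density} $\vartheta_L(K)$ is the smallest density of a covering of the plane with lattice translates of $K$. For symmetric $K$, both numbers are affine invariants. They equal $1$ precisely if $K$ is a \emph{tile}, that is, a parallelogram or a hexagon.

G.~Fejes T\'oth and W.~Kuperberg \cite{fk93,kup87} asked which pairs of numbers occur as the packing and covering densities of a convex disk. We study the symmetric case of this problem, namely the set
\[
\Omega^*\coloneqq\{(\delta(K),\vartheta_L(K)) \mid K \text{ is a symmetric convex disk}\}.
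\]
A theorem of Sas \cite{sas39} gives $\vartheta_L(K)\le 2\pi/\sqrt{27}$, with equality for ellipses. Ismailescu \cite{ism01} found the part of $\Omega^*$ that comes from octagons. By his work and that of Ismailescu and Kim \cite{ik14}, every symmetric convex disk satisfies
\begin{equation}\label{eq_known}
1-\delta\le\vartheta_L-1\le1.25\sqrt{1-\delta}\qquad\text{and}\qquad 1\le\delta\vartheta_L\le1.172559\ldots.
\end{equation}
Very recently, Han and Ismailescu \cite{hi26} proved that the harmonic mean of $\delta$ and $\vartheta_L$ is at most $\sqrt{65}-7=1.062257\ldots$, and they found a disk for which it equals $1.054077\ldots$.

This disk belongs to a family considered by Kuperberg \cite{kup13}. For $\alpha\in[0,\pi/6]$, the \emph{rounded hexagon} $M_\alpha$ is the intersection of a regular hexagon of inradius $1$ with the concentric circular disk of radius $\sec\alpha$. Its area is
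\[
a(\alpha)\coloneqq6\tan\alpha+(\pi-6\alpha)\sec^2\alpha,
\]
and its packing density and lattice covering density are
\begin{equation}\label{eq_densities}
\delta_\alpha\coloneqq\frac{a(\alpha)}{2\sqrt3}\qquad\text{and}\qquad
\vartheta_\alpha\coloneqq\frac{2a(\alpha)\cos^2\alpha}{3\sqrt3}=\frac{2(\pi-6\alpha+3\sin2\alpha)}{3\sqrt3}.
\end{equation}
As $\alpha$ runs from $0$ to $\pi/6$, the number $\vartheta_\alpha$ decreases strictly from $2\pi/\sqrt{27}$ to $1$. Kuperberg showed that $\Omega^*$ contains a leaf-shaped region, one of whose two bounding arcs is $\alpha\mapsto(\delta_\alpha,\vartheta_\alpha)$. It was not known whether $\Omega^*$ has points beyond this arc; see \cite[Fig.~6]{hi26}. In Section \ref{sect_comparison}, we show that it has none.

\begin{theorem}\label{thm_upper}
Let $K$ be a symmetric convex disk and $\alpha\in[0,\pi/6]$. Then
\begin{equation}\label{eq_main}
\frac{\sqrt3\tan\alpha}{\delta(K)}+\frac{2(\pi-6\alpha)}{3\sqrt3\,\vartheta_L(K)}\ge1.
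\end{equation}
In particular, $\vartheta_L(K)\ge\vartheta_\alpha$ implies $\delta(K)\le\delta_\alpha$.
\end{theorem}

Thus the upper boundary of $\Omega^*$ is determined over the whole range of covering densities. The case $\alpha=0$ of \eqref{eq_main} is the bound of Sas, and our proof builds on his averaging argument.

For $0<\alpha<\pi/6$, the rounded hexagon is not the only extremal disk. One may translate its six circular arcs alternately by a small vector $z$ and by $-z$, and then join them again by line segments. We denote the resulting disk by $M_{\alpha,z}$ and the polygon of vectors $z$ for which it is convex by $Z_\alpha$; see Figure \ref{fig_disks} and Definition \ref{def_shifted}. Section \ref{sect_extremals} shows that this construction accounts for all cases of equality.

\begin{theorem}\label{thm_equality}
Let $0<\alpha<\pi/6$. For a symmetric convex disk $K$, the following are equivalent:
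\begin{enumerate}
\item[(i)] equality holds in \eqref{eq_main};
\item[(ii)] $\delta(K)=\delta_\alpha$ and $\vartheta_L(K)=\vartheta_\alpha$;
\item[(iii)] $K$ is a linear image of $M_{\alpha,z}$ for some $z\in Z_\alpha$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[fill=black!8] (20:1.0642)
 \foreach \j in {0,...,5}{ -- ({60*\j+20}:1.0642) arc ({60*\j+20}:{60*\j+40}:1.0642)} -- cycle;
\foreach \j in {0,...,5}{
 \draw[very thick] ({60*\j+20}:1.0642) arc ({60*\j+20}:{60*\j+40}:1.0642);
 \draw[dotted] ({60*\j}:1) -- ({60*\j+60}:1);
 \fill ({60*\j}:1) circle (0.025);}
\begin{scope}[xshift=3.2cm]
\draw[fill=black!8] ($(20:1.0642)+(0.1,0)$)
 \foreach \j/\s in {0/0.1,1/-0.1,2/0.1,3/-0.1,4/0.1,5/-0.1}{
 -- ($({60*\j+20}:1.0642)+(\s,0)$) arc ({60*\j+20}:{60*\j+40}:1.0642)} -- cycle;
\foreach \j/\s in {0/0.1,1/-0.1,2/0.1,3/-0.1,4/0.1,5/-0.1}{
 \draw[very thick] ($({60*\j+20}:1.0642)+(\s,0)$) arc ({60*\j+20}:{60*\j+40}:1.0642);
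 \draw[dotted] ({60*\j}:1) -- ({60*\j+60}:1);
 \fill ({60*\j}:1) circle (0.025);}
\end{scope}
\end{tikzpicture}
\caption{The disks $M_\alpha$ and $M_{\alpha,z}$. The midpoints of the straight sides do not move.}
\label{fig_disks}
\end{figure}

In Section \ref{sect_constants}, we deduce the optimal forms of the three upper bounds quoted above.

\begin{corollary}\label{cor_constants}
Define $\alpha_1,\alpha_2\in(0,\pi/6)$ by $9\tan\alpha_1+12\alpha_1=2\pi$ and $2\alpha_2+\sin2\alpha_2=\pi/3$. The densities $\delta=\delta(K)$ and $\vartheta_L=\vartheta_L(K)$ of a symmetric convex disk $K$ satisfy
\begin{align}
\frac{2\delta\vartheta_L}{\delta+\vartheta_L}&\le2\sqrt3\tan\alpha_1=1.05407\ldots,\label{eq_hm}\\
\delta\vartheta_L&\le16\sin^2\alpha_2=1.1230\ldots,\label{eq_product}\\
\vartheta_L-1&\le\sqrt{1-\delta}.\label{eq_sqrt}
\end{align}
Equality holds in \eqref{eq_hm} and \eqref{eq_product} exactly for the linear images of the disks $M_{\alpha_1,z}$ and $M_{\alpha_2,z}$, respectively. The factor $1$ in front of the square root in \eqref{eq_sqrt} cannot be lowered.
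\end{corollary}

Finally, we turn to lower bounds. Han and Ismailescu \cite[Sect.~7]{hi26} ask whether the harmonic mean of the two densities is always at least $1$, which would strengthen both lower bounds in \eqref{eq_known}. We prove this in Section \ref{sect_lower}.

\begin{theorem}\label{thm_lower}
Every symmetric convex disk $K$ satisfies
\[
\frac1{\delta(K)}+\frac1{\vartheta_L(K)}\le2,
\]
with equality if and only if $K$ is a tile.
\end{theorem}

Together with \eqref{eq_hm}, this gives the exact minimum and maximum of the harmonic mean. We do not determine the lower boundary of $\Omega^*$. That task includes Reinhardt's problem \cite{rei34} on the smallest possible value of $\delta(K)$.

\section{First-order conditions for inscribed hexagons}\label{sect_hexagons}

We write $a\wedge b$ for the determinant of $a,b\in\R^2$ and $h_K$ for the support function of $K$. The vectors $u(t)\coloneqq(\cos t,\sin t)$ satisfy
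\begin{equation}\label{eq_u}
u(t+\tfrac\pi3)-u(t-\tfrac\pi3)=\sqrt3\,u'(t),\qquad
u(t+\tfrac\pi3)+u(t-\tfrac\pi3)=u(t),
\end{equation}
and $q\wedge u'(t)=\scpr{q,u(t)}$ for all $q\in\R^2$. The points $p_j\coloneqq u(j\pi/3)$, $j\in\Z$, are the vertices of a regular hexagon $P_0$ of area $3\sqrt3/2$. A non-degenerate linear image of $P_0$ is called \emph{affinely regular}, and it is \emph{inscribed} in $K$ if its vertices lie on $\bd K$.

For a symmetric convex disk $K$, let $I(K)$ be the largest area of a symmetric convex polygon with at most six vertices that is contained in $K$. Let $C(K)$ be the smallest area of such a polygon containing $K$. We rely on the following classical results of Reinhardt \cite{rei34}, Mahler \cite{mah47}, F\'ary \cite{far50} and L.~Fejes T\'oth \cite{ft50}; see also \cite{fk93}.

\begin{theorem}\label{thm_classical}
If $K$ is a symmetric convex disk, then
\[
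\delta(K)=\frac{|K|}{C(K)},\qquad\vartheta_L(K)=\frac{|K|}{I(K)},\qquad C(K)=\frac43\min_P|P|,
\]
where $P$ ranges over the affinely regular hexagons inscribed in $K$.
\end{theorem}

It is convenient to express $I(K)$ through the function
\[
F(a,b,c)\coloneqq a\wedge b+b\wedge c+a\wedge c,
\]
which is affine in each variable and satisfies $F(a,b,c)=F(b,c,-a)$.

\begin{lemma}\label{lemma_F}
We have $I(K)=\max\{F(a,b,c)\mid a,b,c\in K\}$. If the maximum is attained at $(w_0,w_1,w_2)$ and we set $w_{j+3}\coloneqq-w_j$, then
\begin{equation}\label{eq_first_order}
(q-w_j)\wedge(w_{j+1}-w_{j-1})\le0\qquad\text{for all }q\in K,\ j\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Clearly, $F(a,b,c)\le|a\wedge b|+|b\wedge c|+|a\wedge c|$, and the right-hand side is invariant under permutations and sign changes of $a,b,c$. After such an operation, the points $a,b,c,-a$ follow each other counterclockwise around the origin. Then both sides equal the area of the star-shaped polygon with vertices $a,b,c,-a,-b,-c$. This polygon lies in the convex hull of its vertices, and every polygon admitted in the definition of $I(K)$ is of this form. The first claim follows. The second holds because the terms of $F(w_0,w_1,w_2)$ that involve $w_j$ add up to $w_j\wedge(w_{j+1}-w_{j-1})$.
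\end{proof}

\section{Comparison with a rounded hexagon}\label{sect_comparison}

In this section, we prove Theorem \ref{thm_upper}. Fix $\alpha\in[0,\pi/6]$ and put
\[
R\coloneqq\sec\alpha,\qquad J\coloneqq[\alpha,\tfrac\pi3-\alpha],\qquad A\coloneqq\bigcup_{j\in\Z}(J+\tfrac{j\pi}3).
\]
We position $M\coloneqq M_\alpha$ so that its boundary consists of the arcs
\[
\Gamma_j\coloneqq\{Ru(t)\mid t\in J+\tfrac{j\pi}3\}
\]
and the segments $\Sigma_j$ with endpoints $Ru(\frac{j\pi}3\pm\alpha)$. The point $p_j$ is the midpoint of $\Sigma_j$ and also an outer unit normal of $M$ along $\Sigma_j$. The main step is the following inequality.

\begin{proposition}\label{prop_main}
If $P_0$ is inscribed in the symmetric convex disk $K$, then
\begin{equation}\label{eq_normalized}
|K|\le6\tan\alpha+\frac{2(\pi-6\alpha)}{3\sqrt3}\,I(K).
\end{equation}
\end{proposition}

Sas \cite{sas39} moves the vertices of regular polygons along parallel lines from a circle to $\bd K$, and then averages the areas of the resulting polygons. We replace the circle by $\bd M$. This requires a direction in which $K$ and $M$ have the same shadow. In addition, each $p_j$ has to lie on the same side of both disks, as seen from that direction. The next lemma provides such a direction.

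\begin{lemma}\label{lemma_direction}
Let $K$ be as in Proposition \ref{prop_main}. After applying a symmetry of $P_0$ to $K$, there exists $\psi\in[0,\pi/3]$ with the following properties:
\begin{enumerate}
\item[(a)] $h_K(u(\psi))=h_M(u(\psi))$;
\item[(b)] for $j=1,2,3$, we have $\scpr{p_j,u'(\psi)}\ge0$, and $K$ has an outer unit normal $n_j$ at $p_j$ with $\scpr{n_j,u'(\psi)}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose outer normals $n_j=u(\frac{j\pi}3+\nu_j)$ of $K$ at $p_j$ with $\nu_{j+3}=\nu_j$. As $n_j$ is also an outer normal of $P_0$ at $p_j$, we can take $|\nu_j|\le\pi/6$. A sequence of period three cannot alternate in sign, so two consecutive $\nu_j$ are both non-negative or both non-positive. After a rotation and possibly a reflection, we have $\nu_0,\nu_1\ge0$. Now
\[
h_K(u(\nu_0))=\scpr{p_0,n_0}\le h_M(u(\nu_0))\qquad\text{and}\qquad h_K(u(\tfrac\pi3))\ge1=h_M(u(\tfrac\pi3)).
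\]
Hence (a) holds for some $\psi\in[\nu_0,\pi/3]$. For $j=1,2,3$, both $\frac{j\pi}3$ and $\frac{j\pi}3+\nu_j$ lie in $[\psi,\psi+\pi]$, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Take $\psi$ from Lemma \ref{lemma_direction}. We regard $e\coloneqq u'(\psi)$ as the upward direction and $x(q)\coloneqq\scpr{q,u(\psi)}$ as the horizontal coordinate. By (a), we have $x(K)=x(M)=[-c,c]$ for some $c>0$. Let $f_K$ and $f_M$ be the concave functions on $(-c,c)$ whose graphs are the upper boundaries of $K$ and $M$, and let $g\coloneqq f_K-f_M$. By symmetry,
\[
|K|-|M|=2\int_{-c}^cg(x)\dint x.
\]
The graph of $f_M$ is made up of the non-vertical segments among $\Sigma_1,\Sigma_2,\Sigma_3$ and the points $Ru(t)$ with $t\in A\cap(\psi,\psi+\pi)$, up to finitely many points.

We begin with the segments. Let $j\in\{1,2,3\}$ be such that the interval $x(\Sigma_j)$ has positive length. Its midpoint $x(p_j)$ lies in $(-c,c)$, so $n_j$ is not horizontal. By (b), the point $p_j$ lies on the graphs of both $f_K$ and $f_M$. Since $f_M$ is affine on $x(\Sigma_j)$, the function $g$ is concave there and vanishes at the midpoint. Therefore,
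\begin{equation}\label{eq_segments}
\int_{x(\Sigma_j)}g(x)\dint x\le0,
\end{equation}
with equality only if $g$ is affine in the interior of $x(\Sigma_j)$.

We turn to the arcs. For $t\in A$ with $|x(Ru(t))|<c$, define
\[
\eta(t)\coloneqq\begin{cases}
g(x(Ru(t)))&\text{if }\sin(t-\psi)>0,\\
-g(-x(Ru(t)))&\text{if }\sin(t-\psi)<0.
\end{cases}
\]
Then $Ru(t)+\eta(t)e\in\bd K$ and $\eta(t+\pi)=-\eta(t)$. For all but finitely many $t\in J$, we can thus set
\[
\eta_j(t)\coloneqq\eta(t+\tfrac{j\pi}3),\qquad w_j(t)\coloneqq Ru(t+\tfrac{j\pi}3)+\eta_j(t)e\in\bd K,
\]
and we have $w_{j+3}=-w_j$. All points are displaced parallel to $e$, so $\Phi(t)\coloneqq F(w_0(t),w_1(t),w_2(t))$ is affine in the displacements. Explicitly, \eqref{eq_u} gives
\[
\Phi(t)=\frac{3\sqrt3}2R^2+\sqrt3R\sum_{j=0}^2\eta_j(t)\sin(t+\tfrac{j\pi}3-\psi).
\]
Substituting $x=R\cos(t-\psi)$ and using that $\eta(t)\sin(t-\psi)$ has period $\pi$, we find that the arcs contribute
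\[
R\int_{A\cap(\psi,\psi+\pi)}\eta(t)\sin(t-\psi)\dint t
=\frac1{\sqrt3}\int_J\Big(\Phi(t)-\frac{3\sqrt3}2R^2\Big)\dint t
\]
to the integral of $g$. By Lemma \ref{lemma_F},
\begin{equation}\label{eq_arcs}
\Phi(t)\le I(K).
\end{equation}
The interval $J$ has length $(\pi-6\alpha)/3$. Hence \eqref{eq_segments} and \eqref{eq_arcs} yield
\[
|K|-|M|\le\frac{2(\pi-6\alpha)}{3\sqrt3}\,I(K)-(\pi-6\alpha)R^2.
\]
Since $|M|=6\tan\alpha+(\pi-6\alpha)R^2$, this is \eqref{eq_normalized}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
After a linear map, we may assume that $P_0$ has the least area among the affinely regular hexagons inscribed in $K$. Then $C(K)=2\sqrt3$ by Theorem \ref{thm_classical}, so $6\tan\alpha=\sqrt3\tan\alpha\cdot C(K)$. Dividing \eqref{eq_normalized} by $|K|$ gives \eqref{eq_main}.

By \eqref{eq_densities}, the pair $(\delta_\alpha,\vartheta_\alpha)$ satisfies \eqref{eq_main} with equality. This proves the second claim for $\alpha>0$. If $\vartheta_L(K)\ge\vartheta_0$, then $\delta(K)\le\delta_\alpha$ for every $\alpha>0$, and we let $\alpha\to0$.
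\end{proof}

\begin{remark}
The density $\vartheta(K)$ of the thinnest covering with arbitrary congruent copies of $K$ is at most $\vartheta_L(K)$. Consequently, Theorem \ref{thm_upper} and the inequalities of Corollary \ref{cor_constants} remain valid with $\vartheta$ in place of $\vartheta_L$. Kuperberg's region is also realized by pairs $(\delta(K),\vartheta(K))$ with symmetric $K$ \cite{kup13}, so the upper boundary is the same in this version of the problem.
\end{remark}

\section{The extremal disks}\label{sect_extremals}

We keep the notation of Section \ref{sect_comparison} and assume from now until the end of this section that $0<\alpha<\pi/6$.

\begin{definition}\label{def_shifted}
Let $Z_\alpha$ be the set of all $z\in\R^2$ such that
\begin{equation}\label{eq_admissible}
(-1)^j\scpr{z,q}\ge-\tan^2\alpha\qquad\text{for all $j$ and both endpoints $q$ of $\Gamma_j$}.
\end{equation}
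For $z\in Z_\alpha$, let $M_{\alpha,z}$ be the set bounded by the arcs $\Gamma_j+(-1)^jz$ and the segments that join the end of each arc to the beginning of the next.
\end{definition}

The segment leading to the $j$-th arc has midpoint $p_j$ and edge vector
\[
d_j=2\big(\tan\alpha\cdot u'(\tfrac{j\pi}3)+(-1)^jz\big).
\]
Condition \eqref{eq_admissible} says that $\scpr{d_j,u(\frac{j\pi}3-\alpha)}\le0\le\scpr{d_j,u(\frac{j\pi}3+\alpha)}$ for all $j$. Equivalently, $d_j$ is a non-negative combination of the tangent vectors $u'(\frac{j\pi}3\pm\alpha)$ of the two neighbouring arcs. The tangent of the closed curve therefore turns monotonically through $2\pi$. Thus $M_{\alpha,z}$ is a symmetric convex disk, and $P_0$ is inscribed in it.

\begin{lemma}\label{lemma_sufficient}
For $z\in Z_\alpha$, we have $|M_{\alpha,z}|=a(\alpha)$ and $I(M_{\alpha,z})\le\frac{3\sqrt3}2R^2$.
\end{lemma}

\begin{proof}
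We compute the area as $\frac12\oint q\wedge\mathrm dq$. Compared with $z=0$, the $j$-th segment contributes the additional term $(-1)^jp_j\wedge z$. The $j$-th arc contributes the additional term $\frac12(-1)^jz\wedge c_j$, where $c_j$ is the chord vector of $\Gamma_j$. The alternating sums of the six $p_j$ and of the six $c_j$ vanish by \eqref{eq_u}, which proves the first claim.

For $t\in J+\frac{j\pi}3$, put $\gamma(t)\coloneqq Ru(t)+(-1)^jz$. Then $u(t)$ is an outer normal of $M_{\alpha,z}$ at $\gamma(t)$, and
\begin{equation}\label{eq_gamma}
\gamma(t+\pi)=-\gamma(t),\qquad\gamma(t+\tfrac\pi3)-\gamma(t-\tfrac\pi3)=\sqrt3R\,u'(t)\qquad\text{for }t\in A.
\end{equation}
For $r\le r'$ in $A$, the chord $\gamma(r')-\gamma(r)$ lies in the convex cone generated by the vectors $u'(t)$, $t\in[r,r']$. It follows that
\begin{equation}\label{eq_chords}
(\gamma(r_2)-\gamma(r_1))\wedge(\gamma(r_4)-\gamma(r_3))\ge0
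\end{equation}
whenever $r_1\le r_2\le r_3\le r_4\le r_1+\pi$ belong to $A$.

As $F$ is affine in each variable, it attains its maximum over $M_{\alpha,z}$ at a triple of extreme points. By the proof of Lemma \ref{lemma_F}, we may take these to be $\gamma(t_0),\gamma(t_1),\gamma(t_2)$ with $t_0\le t_1\le t_2\le t_0+\pi$. Set $t_{j+3}\coloneqq t_j+\pi$. The numbers $s_j\coloneqq t_j-\frac{j\pi}3$ have period three, so after shifting the indices we may assume that $s_1$ is the median of $s_0,s_1,s_2$. Write $t\coloneqq t_1$ and
\[
a\coloneqq\gamma(t-\tfrac\pi3),\quad b\coloneqq\gamma(t),\quad c\coloneqq\gamma(t+\tfrac\pi3),\quad
v\coloneqq\gamma(t_0)-a,\quad w\coloneqq\gamma(t_2)-c.
\]
By \eqref{eq_gamma}, we have $b+c=\sqrt3R\,u'(t-\frac\pi3)$ and $-a-b=\sqrt3R\,u'(t+\frac\pi3)$. Hence $F(a,b,c)=(b+c)\wedge(-a-b)=\frac{3\sqrt3}2R^2$ and
\[
F(a+v,b,c+w)=\frac{3\sqrt3}2R^2+\sqrt3R\big(\scpr{v,u(t-\tfrac\pi3)}+\scpr{w,u(t+\tfrac\pi3)}\big)+v\wedge w.
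\]
Both inner products are non-positive, because $u(t-\frac\pi3)$ and $u(t+\frac\pi3)$ are outer normals at $a$ and $c$. It remains to check that $v\wedge w\le0$. If $s_0\ge s_1\ge s_2$, this is \eqref{eq_chords} for the parameters $t-\frac\pi3\le t_0\le t_2\le t+\frac\pi3$. If $s_0\le s_1\le s_2$, it is \eqref{eq_chords} for the parameters $t+\frac\pi3\le t_2\le t_0+\pi\le t+\frac{2\pi}3$.
\end{proof}

For the converse, we use the first-order condition \eqref{eq_first_order}. It turns the case of equality into a linear system of differential equations.

\begin{lemma}\label{lemma_necessary}
If equality holds in Proposition \ref{prop_main}, then $K$ is the image of some $M_{\alpha,z}$ under a symmetry of $P_0$.
\end{lemma}

\begin{proof}
We use the notation from the proof of Proposition \ref{prop_main}. The functions $\eta_j$ are defined and locally Lipschitz in the interior of $J$. The only exception is the point $t=\psi$ for $j\equiv0\pmod3$, should $\psi$ belong to this interior. Equality holds in \eqref{eq_segments}, and by continuity also in \eqref{eq_arcs} for all interior points $t\ne\psi$ of $J$.

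By \eqref{eq_first_order}, the function $s\mapsto w_j(s)\wedge(w_{j+1}(t)-w_{j-1}(t))$ has a maximum at $s=t$. For almost every $t$, we obtain
\[
0=w_j'\wedge(w_{j+1}-w_{j-1})=R\sin(t+\tfrac{j\pi}3-\psi)\,\big(\sqrt3\,\eta_j'-\eta_{j+1}+\eta_{j-1}\big).
\]
The system $\sqrt3\,\eta_j'=\eta_{j+1}-\eta_{j-1}$, $\eta_{j+3}=-\eta_j$ has a three-dimensional space of solutions on any interval. By \eqref{eq_u}, the solutions are
\[
\eta_j(t)=(-1)^j\zeta+\scpr{b,u(t+\tfrac{j\pi}3)},\qquad\zeta\in\R,\ b\in\R^2.
\]
Let $(\zeta,b)$ and $(\tilde\zeta,\tilde b)$ be the constants near the left and the right end of $J$, respectively. They agree unless $\psi$ is an interior point of $J$.

Let $j\in\{1,2,3\}$, and suppose that $\Sigma_j$ does not meet the lines $x=\pm c$. Then $g$ is affine on $x(\Sigma_j)$ and vanishes at its midpoint. Its values at the two endpoints thus add up to zero, that is,
\begin{equation}\label{eq_matching}
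(-1)^j(\zeta-\tilde\zeta)+\scpr{b,u(\tfrac{j\pi}3+\alpha)}+\scpr{\tilde b,u(\tfrac{j\pi}3-\alpha)}=0.
\end{equation}
This applies to at least two of the three indices.

If $\psi$ is an interior point of $J$, then \eqref{eq_matching} applies to all three indices, and the alternating sum of the three equations gives $\zeta=\tilde\zeta$. The continuity of $\eta_1$ and $\eta_2$ at $\psi$ then gives $b=\tilde b$. So in every case, \eqref{eq_matching} reduces to $\scpr{b,p_j}=0$. Having this for two of the indices, we conclude that $b=0$.

We have shown that $\bd K$ contains the arcs $\Gamma_j+(-1)^jz$, where $z\coloneqq\zeta e$. The segments that join consecutive arcs have their midpoints $p_j$ on $\bd K$, so they lie in $\bd K$ as well. Finally, let $q$ be an endpoint of $\Gamma_j$, and let $p\in\{p_j,p_{j+1}\}$ be the point with $\scpr{p,q}=1$. Since $q$ is an outer normal of $K$ at $q+(-1)^jz$, we get $1\le R^2+(-1)^j\scpr{z,q}$. This is \eqref{eq_admissible}, and hence $K=M_{\alpha,z}$.
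\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_equality}]
We have already seen that (ii) implies (i). If (i) holds and $K$ is normalized as in the proof of Theorem \ref{thm_upper}, then equality holds in \eqref{eq_normalized}. Lemma \ref{lemma_necessary} gives (iii).

Now let $K=M_{\alpha,z}$. Since $P_0$ is inscribed in $K$, Theorem \ref{thm_classical} shows that $C(K)\le2\sqrt3$. Together with Lemma \ref{lemma_sufficient}, this yields $\delta(K)\ge\delta_\alpha$ and $\vartheta_L(K)\ge\vartheta_\alpha$. Both coefficients in \eqref{eq_main} are positive, so neither inequality can be strict. Thus (iii) implies (ii).
\end{proof}

\section{Optimal constants}\label{sect_constants}

We can now read off the sharp versions of the known upper bounds.

\begin{proof}[Proof of Corollary \ref{cor_constants}]
For $\alpha=\alpha_1$, the two coefficients in \eqref{eq_main} coincide, and \eqref{eq_main} becomes \eqref{eq_hm}. The equality cases are given by Theorem \ref{thm_equality}.

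For the other two inequalities, choose $\alpha\in[0,\pi/6]$ with $\vartheta_L(K)=\vartheta_\alpha$. This is possible by the case $\alpha=0$ of \eqref{eq_main}. Theorem \ref{thm_upper} gives $\delta(K)\le\delta_\alpha$, so it suffices to consider the pair $(\delta_\alpha,\vartheta_\alpha)$.

We have $\delta_\alpha\vartheta_\alpha=\frac19(a(\alpha)\cos\alpha)^2$ and
\[
\frac{\mathrm d}{\mathrm d\alpha}\big(a(\alpha)\cos\alpha\big)=\frac{\sin\alpha}{\cos^2\alpha}\,(\pi-6\alpha-3\sin2\alpha).
\]
The product therefore has its unique maximum at $\alpha_2$, where $a(\alpha_2)\cos\alpha_2=12\sin\alpha_2$. This proves \eqref{eq_product}, and the equality cases again follow from Theorem \ref{thm_equality}.

For \eqref{eq_sqrt}, put $\rho\coloneqq\frac{\sqrt3}2\sec\alpha$ and $r\coloneqq\sqrt{1-\delta_\alpha}$, so that $\vartheta_\alpha=(1-r^2)/\rho^2$. The tangents at the midpoints of the arcs of $M_\alpha$ cut six disjoint triangles off the regular hexagon of inradius $1$. Each of them has area $\frac4{\sqrt3}(1-\rho)^2$, whence $r^2\ge4(1-\rho)^2$. It follows that $\rho^2\ge(1-r/2)^2\ge1-r$ and $\vartheta_\alpha\le1+r$. Finally, for $\alpha=\frac\pi6-\varepsilon$ and $\varepsilon\to0$, formula \eqref{eq_densities} gives $\vartheta_\alpha-1\sim\frac2{\sqrt3}\varepsilon$ and $1-\delta_\alpha\sim\frac43\varepsilon^2$. Hence the factor $1$ is optimal.
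\end{proof}

\section{The lower bound for the harmonic mean}\label{sect_lower}

By Theorem \ref{thm_classical}, the inequality of Theorem \ref{thm_lower} can be written as
\begin{equation}\label{eq_lower}
C(K)+I(K)\le2|K|.
\end{equation}
Starting from a largest inscribed hexagon, we will construct two circumscribed polygons whose average area is at most $2|K|-I(K)$. The estimate is made separately for each of the six caps that the hexagon cuts off from $K$.

\begin{lemma}\label{lemma_cap}
Let $\sigma,\tau>0$, and let $D$ be a compact convex set with
\[
(\pm1,0)\in D\subset\{(x,y)\mid0\le y\le\min\{\sigma(1+x),\tau(1-x)\}\}.
\]
If $p=(x,y)$ and $p'=(x',y')$ are points of $D$ with $x<1$ and $x'>-1$, then
\begin{equation}\label{eq_cap}
\big(y(1-x)-\tau x^2\big)+\big(y'(1+x')-\sigma x'^2\big)\le2|D|.
\end{equation}
If equality holds and $|D|>0$, then $D$ is the triangle with vertices $(\pm1,0)$ and one of $p,p'$.
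\end{lemma}

\begin{proof}
Put $S\coloneqq y'/(1+x')\le\sigma$ and $T\coloneqq y/(1-x)\le\tau$. Replacing $\sigma$ and $\tau$ by $S$ and $T$, we see that the left-hand side of \eqref{eq_cap} is at most
\[
E\coloneqq y+y'+Sx'-Tx.
\]
The set $D$ contains the triangles with base vertices $(\pm1,0)$ and apex $p'$ or $p$. Its area is also at least the signed area of the quadrilateral $(-1,0),(1,0),p',p$. Therefore,
\[
2|D|\ge\max\{2y',\ 2y,\ y+y'+yx'-y'x\}=E+\max\{-U,-V,N\},
\]
where, with $\Delta\coloneqq S-T$,
\[
U\coloneqq-2Tx-\Delta,\qquad V\coloneqq2Sx'+\Delta,\qquad N\coloneqq-\Delta(x+x')-(S+T)xx'.
\]
If $U\le0$ or $V\le0$, then \eqref{eq_cap} follows, and equality forces $|D|=\max\{y,y'\}$. Otherwise, $S$ and $T$ are both positive. In this case, the identity
\[
4STN=\Delta^2(U+V)+(S+T)(\Delta^2+UV)
\]
shows that $N>0$, so that \eqref{eq_cap} is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
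For tiles, equality holds in \eqref{eq_lower}. Assume that $K$ is not a tile, and let $X\subset K$ be a symmetric convex polygon with at most six vertices and area $I(K)$. A parallelogram could be enlarged by a pair of points of $K$, so $X$ has exactly six vertices $v_j$. We number them counterclockwise, with $v_{j+3}=-v_j$. Put
\[
m_j\coloneqq\tfrac12(v_j+v_{j+1}),\qquad e_j\coloneqq\tfrac12(v_{j+1}-v_j).
\]
Then $m_{j-1}+m_{j+1}=m_j$ and $v_{j+1}-v_{j-1}=2m_{j+1}$. By \eqref{eq_first_order}, the line through $v_j$ parallel to $m_{j+1}$ supports $K$. In particular, $X$ is inscribed in $K$. Let $D_j$ be the cap of $K$ that lies beyond the side $v_jv_{j+1}$, so that $\sum_{j=0}^5|D_j|=|K|-|X|$.

When dealing with the $j$-th side, we give the point $(1+y)m_j+xe_j$ the coordinates $(x,y)$. Thus $v_j=(-1,0)$, $v_{j+1}=(1,0)$ and $D_j=K\cap\{y\ge0\}$. Since $X$ is a convex hexagon, the numbers $m_j\wedge e_j$, $m_j\wedge m_{j+1}$ and
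\[
m_{j+1}\wedge e_j=e_{j-1}\wedge e_j,\qquad m_{j-1}\wedge e_j=e_j\wedge e_{j+1}
\]
are positive. Hence the direction vectors $m_{j+1}$ and $m_{j-1}$ are positive multiples of $(1,\sigma)$ and $(-1,\tau)$ for certain $\sigma,\tau>0$. The supporting lines at $v_j$ and $v_{j+1}$ are then $y=\sigma(1+x)$ and $y=\tau(1-x)$. So $D_j$ satisfies the hypothesis of Lemma \ref{lemma_cap}.

We now construct the first circumscribed polygon. The rays $v_{j+1}+[0,\infty)m_j$ divide the exterior of $X$ into six regions $W_j$. In the coordinates of the $j$-th side,
\[
W_j=\{\xi\ge0,\ \chi\ge0,\ \xi+\chi\ge1\},\qquad\text{where}\quad
\xi\coloneqq\frac{1-x}2,\quad\chi\coloneqq\frac{1+x}2+\frac y{2\tau}.
\]
Let $p=(x,y)$ maximize the product $\xi\chi$ over $K\cap\{\xi,\chi\ge0\}$. This product equals $\frac14$ at $m_j$ and is at most $\frac14$ where $\xi+\chi\le1$. We can therefore choose $p\in D_j$, and we have $x<1$. The tangent to the hyperbola $\xi\chi=\xi(p)\chi(p)$ at $p$ separates $K$ from the convex region bounded by this branch. In other words,
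\[
K\subset G_j\coloneqq\Big\{\frac\xi{\xi(p)}+\frac\chi{\chi(p)}\le2\Big\}.
\]
The point $p$ is the midpoint of the segment $W_j\cap\bd G_j$. Measured in the coordinates $(x,y)$, the triangle $\{\xi,\chi\ge0,\ \xi+\chi\le1\}$ has area $2\tau$, and it lies in $G_j$. Consequently,
\[
|W_j\cap G_j|=2\tau\big(4\xi(p)\chi(p)-1\big)=2\big(y(1-x)-\tau x^2\big).
\]
We make these choices so that $G_{j+3}=-G_j$. Then $Y\coloneqq\bigcap_jG_j$ is a symmetric polygon with at most six sides that contains $K$, and
\begin{equation}\label{eq_Y}
|Y|\le|X|+\sum_{j=0}^5|W_j\cap G_j|.
\end{equation}

The second polygon $Y'$ is obtained in the same way from the rays $v_j+[0,\infty)m_j$. In the coordinates of the $j$-th side, this amounts to replacing $x$ by $-x$ and $\tau$ by $\sigma$. We get regions $W_j'$, half-planes $G_j'$ and points $p'=(x',y')\in D_j$ with $x'>-1$ and
\[
|W_j'\cap G_j'|=2\big(y'(1+x')-\sigma x'^2\big).
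\]
Lemma \ref{lemma_cap} now gives $|W_j\cap G_j|+|W_j'\cap G_j'|\le4|D_j|$, an inequality that does not depend on the coordinates. Summing over $j$, we arrive at
\[
2C(K)\le|Y|+|Y'|\le2|X|+4(|K|-|X|),
\]
which is \eqref{eq_lower}.

It remains to rule out equality. Suppose that it holds. Then $|Y|=|Y'|=C(K)$. Both polygons have six sides, because a circumscribed parallelogram different from $K$ can be made smaller by cutting off two opposite corners. Equality in \eqref{eq_Y} means that $Y$ contains each set $W_j\cap G_j$. The sides of $Y$ are therefore the six segments $W_j\cap\bd G_j$, and likewise for $Y'$.

Since $K\ne X$, some cap $D_j$ has positive area. By Lemma \ref{lemma_cap}, it is a triangle with apex $p$ or $p'$, say $p$. So $p$ is a corner of $K$ and at the same time the midpoint of a side of $Y$. The lines of the two adjacent sides of $Y$ meet beyond this side, and they bound an angle from which the side cuts off a triangle. It is elementary that, among all lines through an interior point of an angle, the one bisected by that point is the only one that cuts off a triangle of least area. A small rotation of the side about $p$ thus enlarges the triangle and makes the hexagon smaller. As $p$ is a corner of $K$, the rotated line still supports $K$ for at least one sense of rotation. Rotating the opposite side symmetrically, we obtain a symmetric hexagon that contains $K$ and has area less than $C(K)$, a contradiction.
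\end{proof}

\end{document}
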